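\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of non-uniqueness for curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Peachey's theorem that, for a suitable complete metric on the plane, curve shortening flow can move a properly embedded geodesic. We parameterise increasing curves by the sum of their two coordinates. The gradient bound needed in the construction then says only that the curves remain increasing, which follows from the maximum principle.
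\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^2,g)$ be a complete Riemannian surface. A smooth family of embedded curves $\gamma:\R\times(0,T)\to M$, with unit normal $\nu$ and corresponding geodesic curvature $\kappa$, is a solution to curve shortening flow (CSF) when
\begin{equation}\label{csf}
\langle\partial_t\gamma,\nu\rangle_g=\kappa .
\end{equation}
A smooth closed curve determines its evolution up to reparameterisation \cite{GH86}, and so does an entire graph in the flat plane, among graphical solutions \cite{DS21}. For general non-compact curves, uniqueness can only be expected if pieces of the initial curve cannot be lost through a degenerating parameterisation. For this reason Peachey \cite{Pea22a,Pea22b} works in the following class.

\begin{defn}[Uniformly proper solutions]
A continuous proper map $\gamma:\R\times[0,T]\to M$ is a \emph{uniformly proper solution} to CSF if it is a smooth solution of \eqref{csf} on $\R\times(0,T)$, and $\gamma(\cdot,t)$ is a smooth proper embedding for each $t\in(0,T]$.
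\end{defn}

When the curvature of $g$ is unbounded below, a solution may arrive from infinity in finite time \cite[Remark 3.6]{Ilm94}. For instance, if $g=dx^2+e^{2\phi(x)}dy^2$, vertical lines move according to $\dot x=-\phi'(x)$, and $x=1/t$ solves this equation wherever $\phi'(x)=x^2$. Peachey showed that the same effect can lift the ends of the $x$-axis.

\begin{thm}[{\cite[Theorem 1.7]{Pea22a}}]\label{main}
For some smooth complete metric $g=dx^2+e^{2\phi(x)}dy^2$ on $\R^2$, there is a uniformly proper solution $\gamma:\R\times[0,1]\to\R^2$ to CSF such that $\gamma(\cdot,0)$ parameterises the $x$-axis, while the image of $\gamma(\cdot,t)$ differs from the $x$-axis for every $t>0$.
\end{thm}

The $x$-axis is a geodesic and hence also a static solution, so uniqueness fails on this surface. Our purpose is to give a simpler proof of theorem \ref{main}, including its stronger graphical form \cite[Theorem 2.1]{Pea22a}.

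The only earlier proof we know of is Peachey's. It takes a limit of flows of longer and longer increasing graphs $y(x,t)$, whose ends are held at heights $\pm1$. A barrier arriving from infinity shows that the limit moves. We keep this scheme. Most of the work in \cite{Pea22a} goes into bounding $y_x$, because the equation degenerates as the graph becomes steep. That bound uses a second family of Dirichlet problems, a long-time existence argument for each family, three different foliations, and a variant of Angenent's theorem on the number of zeros \cite{Ang88}.

All of these steps can be dropped if the curves are parameterised by $s=x+y$. A curve along which neither coordinate decreases has $0\le y_s\le1$, even where it is vertical, and for such slopes the equation is locally uniformly parabolic. We never estimate $y_x$. That the limit is a graph over the $x$-axis follows afterwards from the strong maximum principle.

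Parameterising a monotone graph by $x+y$ is a classical idea of Minty \cite{Min62}. Diagonal coordinates have also been used for monotone arcs of an anisotropic curve shortening flow by Lacoin, Simenhaus and Toninelli \cite{LST11}. Our contribution is the observation that this device removes the main difficulty from Peachey's construction.

\subsection{Outline of the paper}

In section \ref{sec2} we write the flow in the parameter $s$ and solve it on bounded intervals. In section \ref{sec3} we pass to a limit, and in section \ref{sec4} we show that the limit leaves the $x$-axis. The only results we quote are the textbook facts about uniformly parabolic equations stated in the appendix.

\subsection{Notation}

Subscripts $s,t,x,p$ denote partial derivatives. For non-integer $\ell>0$, we write $H^{\ell}$ for the parabolic H\"older space $C^{\ell,\ell/2}$. The parabolic boundary of $[-n,n]\times[0,T]$ consists of the points with $t=0$ or $s=\pm n$.

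\section{Monotone curve shortening flow}\label{sec2}

Fix any smooth even function $\phi:\R\to\R$ with
\begin{equation}\label{phi}
\phi(0)=0,\qquad \phi'\ge0\ \text{ on }[0,\infty),\qquad \phi'(x)\ge x^2\ \text{ for }x\ge2 .
\end{equation}
Both $\phi(x)=x^4$ and the function used in \cite{Pea22a} qualify. Since $\phi\ge0$, the metric $g=dx^2+e^{2\phi(x)}dy^2$ dominates the Euclidean metric and is therefore complete.

For a family of regular curves $\gamma(s,t)=(x,y)$ in any parameterisation, we have
\[
W:=|\gamma_s|_g^2=x_s^2+e^{2\phi}y_s^2,\qquad
\nabla_{\gamma_s}\gamma_s=\big(x_{ss}-\phi'e^{2\phi}y_s^2,\ y_{ss}+2\phi'x_sy_s\big).
\]
Equation \eqref{csf} says that $\gamma_t-W^{-1}\nabla_{\gamma_s}\gamma_s$ is parallel to $\gamma_s$. Taking the determinant of these two vectors turns it into
\begin{equation}\label{general}
x_sy_t-y_sx_t=\frac{x_sy_{ss}-y_sx_{ss}}{W}+\phi'(x)\Big(1+\frac{x_s^2}{W}\Big)y_s .
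\end{equation}
In particular, the graph of a function $y(x,t)$ solves CSF if and only if
\begin{equation}\label{graph}
y_t=\frac{y_{xx}}{1+e^{2\phi}y_x^2}+\phi'(x)\Big(1+\frac{1}{1+e^{2\phi}y_x^2}\Big)y_x .
\end{equation}
We shall prove the following statement, which contains \cite[Theorem 2.1]{Pea22a}.

\begin{thm}\label{graphical}
For $\phi$ as above, there is a smooth function $y:\R\times\R\to[-1,1]$ such that
\begin{enumerate}
\item[(i)] $y(\cdot,t)\equiv0$ for $t\le0$;
\item[(ii)] $y(\cdot,t)$ is odd and $y_x(\cdot,t)>0$ for $t>0$;
\item[(iii)] $y$ solves \eqref{graph} on $\R\times\R$;
\item[(iv)] $y(x,t)\ge1-e^{3+1/t-x}$ for $x\ge0$ and $t>0$. In particular, for every $t>0$ we have $y(x,t)\to1$ as $x\to\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{main} follows at once. The map $\gamma(x,t)=(x,y(x,t))$ is proper on $\R\times[0,1]$ and is an embedding at each time, because its first component is $x$. It starts from the $x$-axis by (i), solves CSF by (iii), and differs from the $x$-axis at all positive times by (iv).

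\subsection{Choosing the parameter}

From now on we consider curves of the form
\[
\gamma(s,t)=\big(s-u(s,t),\,u(s,t)\big),
\]
so that $s=x+y$. Such curves are always regular, and \eqref{general} becomes
\begin{equation}\label{shear}
u_t=A(s-u,u_s)\,u_{ss}+B(s-u,u_s)\,u_s ,
\end{equation}
where
\[
A(x,p):=\frac{1}{(1-p)^2+e^{2\phi(x)}p^2},\qquad
B(x,p):=\phi'(x)\big(1+(1-p)^2A(x,p)\big).
\]
Both coefficients are smooth on $\R^2$, with $A$ even and $B$ odd in $x$. As $(1-p)^2+p^2\ge\frac12$,
\begin{equation}\label{AB}
0<A\le2,\qquad\text{and}\qquad B(x,p)\ge\phi'(x)\ge0\ \text{ for }x\ge0 .
\end{equation}
Differentiating \eqref{shear}, we find that the slope $p=u_s$ of a smooth solution satisfies
\begin{equation}\label{slope}
p_t=(Ap_s+Bp)_s=Ap_{ss}+\beta p_s+B_x\,p(1-p),
\end{equation}
where $\beta:=(1-p)A_x+A_pp_s+B+pB_p$. The factor $p(1-p)$ is the key to the proof. It shows that both $w=p$ and $w=1-p$ solve homogeneous linear equations
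\begin{equation}\label{linear}
w_t=Aw_{ss}+\beta w_s+cw,
\end{equation}
with $c=(1-p)B_x$ and $c=-pB_x$ respectively. This calculation holds for any smooth functions $A(x,p)$ and $B(x,p)$.

\subsection{The Dirichlet problem}

For each integer $n\ge3$, choose a smooth odd function $\psi_n:[-n,n]\to[-1,1]$ which vanishes on $[0,n-2]$, equals $1$ near $n$, and satisfies $0\le\psi_n'\le1$. Set $Q_n:=[-n,n]\times[0,n]$.

\begin{prop}\label{dirichlet}
Equation \eqref{shear} has a solution $u_n\in H^{2+\alpha}(Q_n)$, for some $\alpha\in(0,1)$, which equals $\psi_n(s)$ on the parabolic boundary, is odd in $s$, and satisfies
\begin{equation}\label{bounds}
|u_n|\le1,\qquad 0\le\partial_su_n\le1 .
\end{equation}
\end{prop}

\begin{proof}
Let $\chi:\R^2\to[0,1]$ be a smooth compactly supported function of $(x,p)$, even in $x$ and equal to $1$ on $[-n,n]\times[0,1]$. Replace the coefficients in \eqref{shear} by
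\[
\tilde A:=\chi A+1-\chi,\qquad \tilde B:=\chi B .
\]
The new equation is uniformly parabolic. By theorem \ref{existence} it has a unique solution $u\in H^{2+\alpha}(Q_n)$ with the given boundary values, and $u$ is smooth in the interior by theorem \ref{regularity}. Since $-u(-s,t)$ solves the same problem, $u$ is odd.

Write $x:=s-u$ and $\mathcal L:=\partial_t-\tilde A\partial_s^2-\tilde B\partial_s$, with the coefficients evaluated at $(x,u_s)$. Then
\[
\mathcal Lu=0,\qquad \mathcal Lx=-\tilde B .
\]
The first equation gives $|u|\le1$ by the maximum principle. By the second, for any $\epsilon>0$ we have $\mathcal L(x-\epsilon t)<0$ wherever $x>0$. So $x-\epsilon t$ cannot attain a positive maximum away from the parabolic boundary, on which $x\le n-1$. Letting $\epsilon\searrow0$ gives $x\le n-1$ on $Q_n$.

Thus at each time both $u$ and $x$ are largest at $s=n$. Their derivatives $p=u_s$ and $1-p=x_s$ are therefore non-negative at $s=n$, and by symmetry at $s=-n$. They are also non-negative at $t=0$. Each solves an equation of the form \eqref{linear}, whose coefficients are bounded because $u\in H^{2+\alpha}(Q_n)$. The maximum principle (theorem \ref{maximum}) now gives $0\le p\le1$ on $Q_n$.

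Finally, $(x,p)$ stays in the set where $\chi=1$, so $u_n:=u$ solves \eqref{shear} itself.
\end{proof}

\section{Passing to an entire solution}\label{sec3}

\begin{prop}\label{limit}
A subsequence of $u_n$ converges locally uniformly on $\R\times[0,\infty)$. The limit $u$, extended by zero to $t<0$, is a smooth solution of \eqref{shear} on $\R\times\R$. It is odd in $s$ and satisfies $|u|\le1$ and $0\le u_s<1$.
\end{prop}

\begin{proof}
For $t=0$ and $|s|<n-2$, the function $u_n$ vanishes along with its first two derivatives in $s$. By \eqref{shear}, so does $\partial_tu_n$. Extending by zero to negative times therefore gives a solution of class $H^{2+\alpha}$ on $(2-n,n-2)\times(-\infty,n)$, which is smooth by theorem \ref{regularity}. These domains exhaust $\R\times\R$.

On any bounded rectangle, \eqref{bounds} confines $(s-u_n,\partial_su_n)$ to a compact set independent of $n$. Hence $A$, $1/A$ and $B$ are bounded there, uniformly in $n$. By the divergence form of \eqref{slope} and theorem \ref{regularity}(a), the slopes $\partial_su_n$ satisfy uniform local H\"older bounds in space and time. So do the functions $u_n(s,t)=\int_0^s\partial_su_n(r,t)\,dr$. Theorem \ref{regularity}(b) then gives uniform local bounds on all derivatives. By Arzel\`a--Ascoli, a subsequence converges locally smoothly on $\R\times\R$ to a solution $u$ which is odd in $s$, vanishes for $t\le0$ and satisfies \eqref{bounds}.

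The function $1-u_s$ is a non-negative solution of \eqref{linear} which equals $1$ for $t\le0$. By the strong maximum principle (theorem \ref{maximum}) it is positive everywhere.
\end{proof}

Since $u$ is bounded and $u_s<1$, the map $(s,t)\mapsto(s-u(s,t),t)$ is a diffeomorphism of $\R\times\R$. We may therefore define a smooth function $y:\R\times\R\to[-1,1]$, odd in $x$, by
\begin{equation}\label{defy}
y\big(s-u(s,t),t\big):=u(s,t).
\end{equation}
It vanishes for $t\le0$, and it solves \eqref{graph} because \eqref{csf} is invariant under time-dependent reparameterisation. This proves parts (i) and (iii) of theorem \ref{graphical}.

\section{Behaviour at infinity}\label{sec4}

It remains to see that the solution moves. Only this step uses the growth of $\phi'$. Put
\[
\zeta(t):=3+\frac1t,\qquad b(s,t):=1-e^{\zeta(t)-s}.
\]

\begin{lem}\label{barrier}
We have $u(s,t)\ge b(s,t)$ for all $s\ge0$ and $t>0$.
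\end{lem}

\begin{proof}
It is enough to show that $u_n\ge b$ on $[0,n]\times(0,n]$. Where $0\le s\le\zeta(t)$ we have $b\le0\le u_n$, and where $s=n$ we have $b<1=u_n$. So if the claim fails, then $b-u_n$ has a positive maximum over the compact set $\{0<t\le n,\ \zeta(t)\le s\le n\}$, attained at a point with $\zeta(t)<s<n$.

Let $\mathcal L:=\partial_t-A\partial_s^2-B\partial_s$, with the coefficients evaluated at $(s-u_n,\partial_su_n)$. At the maximum point, $\mathcal Lb=\mathcal L(b-u_n)\ge0$. At the same point $s-u_n\ge2+1/t$, so \eqref{phi} and \eqref{AB} give
\[
\mathcal Lb=e^{\zeta-s}\big(-\zeta'+A-B\big)\le e^{\zeta-s}\Big(\frac1{t^2}+2-\Big(2+\frac1t\Big)^2\Big)<0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{graphical}]
Take $y$ as in \eqref{defy} and fix $t>0$. If $x=s-u(s,t)\ge0$, then $s\ge0$, so $u(s,t)\ge0$ and $s\ge x$. Lemma \ref{barrier} gives $y(x,t)\ge b(s,t)\ge b(x,t)$, which is (iv).

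In particular, $u(\cdot,t)$ is not constant. As $u_s$ is a non-negative solution of \eqref{linear}, the strong maximum principle shows that $u_s(\cdot,t)>0$. Hence $y_x=u_s/(1-u_s)>0$, which completes (ii).
\end{proof}

\begin{rem}
The proof applies to every smooth even convex $\phi$ with $\phi(0)=0$ for which vertical lines arrive from infinity in finite time, that is, for which $\int^\infty dx/\phi'(x)<\infty$. Replace $3+1/t$, both in $b$ and in (iv), by the solution of
\[
\zeta'=3-\phi'(\zeta-1),\qquad \zeta(t)\to\infty\ \text{ as }t\searrow0 .
\]
This solution decreases towards an equilibrium greater than $1$, so it exists for all $t>0$. At the maximum point in lemma \ref{barrier}, convexity gives $B\ge\phi'(\zeta-1)$, and so $-\zeta'+A-B\le-1$. The rest of the argument is unchanged.
\end{rem}

\appendix

\section{Uniformly parabolic equations}

We state the standard results used above in the forms we need. For the first, see \cite[Chapter 3]{PW67}.

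\begin{thm}[Maximum principles]\label{maximum}
Consider classical solutions of $w_t=aw_{ss}+\beta w_s+cw$, where $a>0$ and $a,1/a,\beta,c$ are bounded on bounded sets.
\begin{enumerate}
\item[(a)] If $w$ is continuous on a compact rectangle, solves the equation in the interior, and is non-negative on the parabolic boundary, then $w\ge0$.
\item[(b)] If $w\ge0$ is a solution on $\R\times\R$ and $w(s_0,t_0)=0$, then $w\equiv0$ for $t\le t_0$.
\end{enumerate}
\end{thm}

Part (a) of the next result is the De Giorgi--Nash--Moser estimate \cite[Chapter III, Theorem 10.1]{LSU68}. Part (b) is interior Schauder theory \cite[Chapter III, \S12 and Chapter IV, Theorem 10.1]{LSU68}.

\begin{thm}[Interior regularity]\label{regularity}
Let $Q'\Subset Q$ be bounded open rectangles, and suppose that $\Lambda^{-1}\le a\le\Lambda$ and $|\beta|,|w|\le\Lambda$ on $Q$.
\begin{enumerate}
\item[(a)] If $a,\beta,w$ are smooth and $w_t=(aw_s+\beta w)_s$, then $\|w\|_{H^\alpha(Q')}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $\Lambda,Q,Q'$.
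\item[(b)] Let $k\ge0$ be an integer and $\alpha\in(0,1)$. If $w\in H^{2+\alpha}_{\mathrm{loc}}(Q)$ solves $w_t=aw_{ss}+\beta w_s$, and $a,\beta$ have norm at most $\Lambda$ in $H^{k+\alpha}(Q)$, then $w\in H^{k+2+\alpha}(Q')$, with norm bounded in terms of $k,\alpha,\Lambda,Q,Q'$.
\end{enumerate}
\end{thm}

For an equation of the form \eqref{shear}, part (b) can be iterated, since a bound on $u$ in $H^{k+2+\alpha}$ bounds the coefficients in $H^{k+1+\alpha}$. Thus solutions of class $H^{2+\alpha}$ are smooth in the interior, and H\"older bounds on $u$ and $u_s$ give interior bounds on all derivatives.

\begin{thm}[Existence and uniqueness]\label{existence}
Let $\tilde A>0$ and $\tilde B$ be smooth functions on $\R^2$ such that $\tilde A-1$ and $\tilde B$ have compact support. Let $T>0$, and let $\psi\in C^\infty([-n,n])$ be constant near each endpoint. Then, for some $\alpha\in(0,1)$, the equation
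\[
u_t=\tilde A(s-u,u_s)\,u_{ss}+\tilde B(s-u,u_s)\,u_s
\]
has a unique solution in $H^{2+\alpha}([-n,n]\times[0,T])$ equal to $\psi(s)$ on the parabolic boundary.
\end{thm}

This is a special case of \cite[Chapter V, Theorem 6.1]{LSU68}. To check its hypotheses, write the equation as $u_t=\partial_s\big[F(s-u,u_s)\big]-G(s-u,u_s)$, where
\[
F(x,p):=\int_0^p\tilde A(x,r)\,dr,\qquad G:=(1-p)F_x-p\tilde B .
\]
These functions are smooth, $F_p$ lies between two positive constants, $F_x$ is bounded, and $|F|+|G|\le C(1+|p|)$. This gives the ellipticity and growth conditions. The sign condition holds because the lower order term $p\tilde B$ of the non-divergence form vanishes at $p=0$. The compatibility conditions at the corners hold because constants are solutions.

\begin{thebibliography}{Pea22b}

\bibitem[Ang88]{Ang88}
S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

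\bibitem[DS21]{DS21}
P.~Daskalopoulos and M.~S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv preprint, 2021.

\bibitem[GH86]{GH86}
M.~Gage and R.~S.~Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem[Ilm94]{Ilm94}
T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem[LST11]{LST11}
H.~Lacoin, F.~Simenhaus and F.~L.~Toninelli, \emph{Zero-temperature 2D Ising model and anisotropic curve-shortening flow}, arXiv:1112.3160, 2011.

\bibitem[LSU68]{LSU68}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., 1968.

\bibitem[Min62]{Min62}
G.~J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

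\bibitem[Pea22a]{Pea22a}
L.~Peachey, \emph{Non-uniqueness of curve shortening flow}, arXiv:2205.03442, 2022.

\bibitem[Pea22b]{Pea22b}
L.~Peachey, \emph{Geometric flows without boundary data at infinity}, PhD thesis, University of Warwick, 2022.

\bibitem[PW67]{PW67}
M.~H.~Protter and H.~F.~Weinberger, \emph{Maximum principles in differential equations}, Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
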